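\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,a4,cite}

\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cth}{cth}
\DeclareMathOperator{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rd}{\mathrm d}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[The master function at arbitrary temperature]{The master function of the six-vertex model with disorder parameter at arbitrary temperature}
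\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boos and G\"ohmann expressed the solutions of the linear integral equations for the correlation functions of the XXZ chain through a master function, which they determined as a formal high-temperature series. We prove that this series converges, and we construct the master function at arbitrary temperature. We locate the Bethe roots and the zeros of the transfer matrix eigenvalue, perform the Trotter limit, and show that the relevant Fredholm determinant does not vanish in explicit ranges of the parameters. The main tool is the quantum Wronskian relation. As a consequence we obtain the free energy of the XXZ chain rigorously for every anisotropy between $-1$ and $1$, every temperature and every magnetic field.
\end{abstract}

\maketitle

\section{Introduction}
In the fermionic basis of \cite{BJMST} the static correlation functions of the XXZ chain factorize. It was proved in \cite{JMS} that their dependence on temperature and magnetic field is carried by two functions $\rho$ and $\omega$. In \cite{BG09} these were described by a non-linear integral equation for an auxiliary function $\fa$, together with linear integral equations whose kernel contains a disorder parameter $\al$.

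In \cite{BG12} Boos and G\"ohmann reduced the linear part of this description to one master function $\Phi$. For the resolvent $R$, the solutions $G$, $\overline G$ of the linear equations and the function $\omega$ they found
\begin{equation}\label{main}
\begin{aligned}
 R&=-\tfrac1{2\pi i}\Delta_\la\Delta_{\la'}\Phi\,, &\qquad
 \tfrac14\omega&=H_\la H_{\la'}\Phi\,,\\
 G&=\Delta_\la H_{\la'}\Phi\,, &
 \overline G&=-\tfrac1{2\pi i}H_\la\Delta_{\la'}\Phi\,,
\end{aligned}
\end{equation}
with difference operators $\Delta$ and $H$. They characterized $\Phi$ by a regularity condition and showed that it fixes a formal power series in the inverse temperature $\be$. This leaves open whether the series converges and whether the condition has exactly one solution at a given temperature. Moreover, \eqref{main} presupposes that $\fa$ and $R$ exist and that some contour separates the Bethe roots from the zeros of the transfer matrix eigenvalues.

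Such assumptions have accompanied the quantum transfer matrix method since \cite{DdV,Kluemper}. For the non-linear equation and the free energy they were justified at sufficiently high temperature by G\"ohmann, Goomanee, Kozlowski and Suzuki \cite{GGKS}. Faulmann, G\"ohmann and Kozlowski \cite{FGK} solved the non-linear equation at sufficiently low temperature in the massless regime, but their identification of the free energy rests on two conjectures. Away from the free fermion point we know of no proof that covers intermediate temperatures.

Here we remove the restriction on the temperature. Let $q=e^{\pi i\nu}$, $0<\nu<1$. We treat real twists $\kappa$ with $|\nu\kappa|<\min(\frac12,1-\nu)$, real twists being the setting of \cite{BG12}, and all imaginary twists, which correspond to real magnetic fields. In both cases the Trotter limit exists for every $\be\ge0$ and is analytic in $\be$ (Theorem~\ref{thm:trotter}). This yields the free energy for all $\nu$, all temperatures and all real fields (Corollary~\ref{cor:free}).

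Our result on the master function is Theorem~\ref{thm:main}. For real twists $\kappa,\kappa'$ and every $\be$ the function exists and is unique for all $\al$ outside a discrete set. This set contains no real point if $\nu\ge\frac12$ or $\kappa'=\pm\kappa$. In a real magnetic field we obtain existence and uniqueness near $\kappa'=\kappa$, $\al=0$, the point that describes the physical correlation functions. If $\nu>\frac23$, this last statement excludes a discrete set of temperatures at which no contour exists. In all cases the series of \cite{BG12} has a positive radius of convergence.

We work with the quantum Wronskian relation \cite{BLZ,PS}. Korff \cite{Korff} derived it for the quantum transfer matrix and observed, with the help of numerics, that the dominant solution has additional symmetries. Reality properties of discrete Wronskians were studied in \cite{MTV}. We use the fact that the Wronskian is positive on two lines. This confines the Bethe roots and bounds them uniformly in the Trotter number. In a real field uniqueness then follows from a maximum principle for the fusion relations, arranged by continued fractions as in \cite{TS,KSS}. For real twists we use positivity of matrices of Gaudin type, an idea that goes back to \cite{YY} (see also \cite{BO}).

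Section 2 fixes the notation. In Section 3 we solve the Wronskian equation for finite Trotter number. Section 4 deals with the Trotter limit and the Fredholm determinant, and Section 5 with the master function. The longer proofs are in the Appendices.

\section{Basic functions and equations}
\subsection{Functions $Q$, $T$ and $\fa$}
We use the additive spectral parameter $\la=\log\zeta$ and put
\[
 \ga=\pi\nu\,,\qquad \ga'=\pi-\ga\,,\qquad \ph=i\ga\kappa\,.
\]
The twist lies in one of the two ranges
\begin{enumerate}
\item[(I)] $\ph=i\vt$ with $\vt$ real and $|\vt|<\min(\pi/2,\ga')$,
\item[(II)] $\ph>0$.
\end{enumerate}
The sign of $\ph$ is reversed by $\la\to-\la$. For a function $f$ we write
\[
 f_\pm(\la)=f(\la\pm i\ga)\,,\quad \Delta f=f_+-f_-\,,\quad
 \widetilde f(\la)=f(-\la)\,,\quad f^*(\la)=\overline{f(\bar\la)}\,.
\]
Let $\cE$ be the space of entire functions of $z=\cth\la$, with locally uniform convergence in $z$. Its elements are $i\pi$-periodic in $\la$, are holomorphic off $i\pi\mathbb Z$ and have limits $f(\pm\infty)$ as $\Re\la\to\pm\infty$.

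For Trotter number $N=2M$ we take the inhomogeneities $\pm i(\ga/2-\ep)$, where $\ep=\be\sin(\ga)/N$ and $0<\ep<\ga/2$.\footnote{This normalizes $\be$ as in the non-linear integral equation of \cite{BG12}. The coefficients tabulated in the appendices of that paper refer to powers of $\be/2$.} For finite and infinite $N$, respectively, they enter through
\begin{equation}\label{F}
 F(\la)=\Bigl(\frac{\ch2\la-\cos(\ga-2\ep)}{\ch2\la-\cos\ga}\Bigr)^{M},\qquad
 F(\la)=\exp\Bigl(-\frac{\be\sin^2\ga}{\ch2\la-\cos\ga}\Bigr)\,.
\end{equation}
Note that $F>0$ on the lines $\Im\la=0$ and $\Im\la=\pi/2$. Let $a(\la)=F(\la+i\ga/2)$ and $d(\la)=F(\la-i\ga/2)$. For finite $N$ we normalize Baxter's function as
\begin{equation}\label{Q}
 Q(\la)=\prod_{j=1}^M\frac{\sh(\la-\la_j)}{\sh\la}=\prod_{j=1}^M(\ch\la_j-z\sh\la_j)\,.
\end{equation}
The $TQ$-equation and the auxiliary function are then
\begin{equation}\label{TQ}
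 TQ=e^{\ph}aQ_-+e^{-\ph}dQ_+\,,\qquad \fa=e^{-2\ph}\frac{dQ_+}{aQ_-}\,.
\end{equation}
We denote the functions for a second twist $\kappa'$ in the same range by $Q'$, $T'$ and set
\begin{equation}\label{m}
 \rho=\frac{T'}T\,,\qquad m=\frac1{\rho(1+\fa)}=\frac{e^\ph aQ_-}{T'Q}\,.
\end{equation}
Our normalization of $Q$ and $T$ does not affect $\fa$ and $\rho$.

Define
\[
 W[f,g](\la)=e^\ph f(\la-\tfrac{i\ga}2)g(\la+\tfrac{i\ga}2)
   -e^{-\ph}f(\la+\tfrac{i\ga}2)g(\la-\tfrac{i\ga}2)\,.
\]
For any $f,g$ we have the identity
\begin{equation}\label{ident}
 (e^{2\ph}f_-g_+-e^{-2\ph}f_+g_-)f
 =e^\ph W[f,g](\la+\tfrac{i\ga}2)f_-+e^{-\ph}W[f,g](\la-\tfrac{i\ga}2)f_+\,.
\end{equation}
Hence, for $\ph\ne0$, a solution $Q\in\cE$ of the Wronskian equation
\begin{equation}\label{QW}
 W[Q,\tQ]=2\sh(\ph)F
\end{equation}
solves \eqref{TQ} with
\begin{equation}\label{T}
 T=\frac{e^{2\ph}Q_-\tQ_+-e^{-2\ph}Q_+\tQ_-}{2\sh\ph}\,.
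\end{equation}
This function is even and holomorphic off $\pm i\ga+i\pi\mathbb Z$. For the twist $-\ph$ we take $\tQ$ in place of $Q$, which leaves $T$ unchanged.

\subsection{Contours and the non-linear integral equation}
Let $U$ be a finite union of open rectangles or discs with disjoint closures in $|\Im\la|<\pi/2$. We call $U$ \emph{admissible} if, modulo $i\pi$,
\begin{itemize}
\item $U$ contains $0$ and all zeros of $Q$,
\item $\overline U$ contains no zero of $T$ or $T'$,
\item $\overline U$ and $\overline U+i\ga$ are disjoint.
\end{itemize}
Contour integrals run counterclockwise along $\cC=\partial U$, and `outside' refers to the complement of $U+i\pi\mathbb Z$.

Let $\cS_\al$ consist of the functions $e^{\al\la}g(\la)$, where $g$ is $i\pi$-periodic, is holomorphic and bounded outside, and satisfies $g(+\infty)+g(-\infty)=0$. Put $\psi(\la)=\frac12e^{\al\la}\cth\la$. If $h$ is holomorphic near $\cC$, the outer values of
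\[
 \cP_\al h(\la)=\frac1{\pi i}\oint\rd\mu\,\psi(\la-\mu)h(\mu)
\]
define the unique element of $\cS_\al$ whose difference from $h$ extends holomorphically to $U$. This follows from the theorems of Cauchy and Liouville.

Suppose that $N=\infty$, that $U$ is connected and that $\log Q$ has a branch in $\cS_0$. Let $e(\la)=\cth\la-\cth(\la+i\ga)$, so that $\log a=\frac i2\be\sin(\ga)\,e$. Applying $\cP_0$ to the logarithm of $1+\fa=e^{-\ph}TQ/(aQ_-)$ gives
\begin{equation}\label{logQ}
 \log Q=\tfrac i2\be\sin(\ga)\cth\la+\cP_0\log(1+\fa)\,.
\end{equation}
Inserting this into \eqref{TQ} we obtain the equations of \cite{DdV,Kluemper},
\begin{align}
 \log\fa(\la)&=-2\ph-i\be\sin(\ga)e(\la)
   +\oint\frac{\rd\mu}{2\pi i}\,(\Delta\cth)(\la-\mu)\log(1+\fa(\mu))\,,\label{NLIE}\\
 T(0)&=\exp\Bigl\{\ph-\be\cos\ga+\oint\frac{\rd\mu}{2\pi i}\,e(\mu)\log(1+\fa(\mu))\Bigr\}\,.\label{T0}
\end{align}

\subsection{Functions $R$, $G$, $\overline G$ and $\omega$}
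We regard $\psi$ and $K_\al=\Delta\psi/2\pi i$ as difference kernels. With our orientation of the contour the convolution of \cite{BG12} reads
\[
 (f\star g)(\la,\la')=-2\oint\rd\mu\,m(\mu)f(\la,\mu)g(\mu,\la')\,.
\]
Let $D$ be the Fredholm determinant of $X\mapsto X-K_\al\star X$ on $\cC$. It is entire in $\al$ and does not depend on the admissible domain. If $D\neq0$, the resolvent is defined by $R-R\star K_\al=K_\al$.

Introduce the operators
\begin{equation}\label{H}
 \delta f=f_+-\rho f\,,\qquad
 Hf=\frac{\fa f_++f_-}{1+\fa}-\rho f=\delta f-\rho m\Delta f
\end{equation}
and the kernels $f_{\rm left}=\delta_\la\psi/2\pi i$, $f_{\rm right}=\delta_{\la'}\psi$. For $\la,\la'\in U$ one sets
\begin{equation}\label{defG}
\begin{gathered}
 G=f_{\rm right}+R\star f_{\rm right}\,,\qquad
 \overline G=f_{\rm left}+f_{\rm left}\star R\,,\\
 \tfrac14\omega=f_{\rm left}\star G+\delta_\la\delta_{\la'}\Delta^{-1}\psi\,.
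\end{gathered}
\end{equation}
Here $\Delta^{-1}\psi$ is a fixed meromorphic solution of $\Delta f=\psi$. In \cite{BG12} it is specified by a principal value integral. The choice plays no role below.

\section{Solving the Wronskian equation for finite Trotter number}
We call a solution \eqref{Q} of \eqref{QW} \emph{principal} in the following situations. In case (I) with $\vt>0$ the roots must be real and interlace with $\widetilde\la_j=-\la_{M+1-j}$,
\begin{equation}\label{inter}
 \widetilde\la_1<\la_1<\widetilde\la_2<\dots<\widetilde\la_M<\la_M\,.
\end{equation}
For $\vt<0$ we take the reflected solution. In case (II) we require
\begin{equation}\label{strip}
 Q^*=\tQ\,,\qquad -\ga/2<\Im\la_j<0\,.
\end{equation}
From now on $c$ and $C$ are positive constants that are independent of $N$ and locally uniform in $\ga$, $\be$ and the twists, up to and including $\be=0$ and zero twist.

\begin{lem}\label{lem:bounds}
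A principal solution satisfies
\begin{equation}\label{bound}
 \sum_j|\la_j|^2+\Bigl|\sum_j\la_j\Bigr|\le C\,.
\end{equation}
In case {\rm(I)} we have $T(x)\ge c\,|Q(x+i\ga)\tQ(x+i\ga)|$ for real $x$. In case {\rm(II)} the bound \eqref{bound} holds with $C\be$ in place of $C$, and $T$ has no zeros in $|\Im\la|<\min(\ga/2,\ga')$.
\end{lem}

This is proved in Appendix~\ref{app:bounds}. The next Lemma, proved in Appendix~\ref{app:rigid}, gives uniqueness and non-degeneracy in a real field. It involves the strip
\[
 \Sigma=\{\ga'/2\le\Im\la\le\pi-\ga/2\}
\]
of width $\pi/2$, and it holds for $N=\infty$ as well.

\begin{lem}\label{lem:rigid}
Let $\ph>0$. Suppose that $Q\in\cE$ satisfies $W[Q,Q^*]=2\sh(\ph)F$ and has no zeros in $\Sigma$.
\begin{enumerate}
\item[(i)] Every other such function is a constant multiple of $Q$.
\item[(ii)] If $f,g\in\cE$ and $W[f,Q^*]+W[Q,g]=0$, then $(f,g)$ is a constant multiple of $(Q,-Q^*)$.
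\end{enumerate}
\end{lem}

In case (I) we use the kernel
\[
 k_y(x)=\Im\cth(x-iy)=\frac{\sin2y}{\ch2x-\cos2y}\,,\qquad 0<y<\pi\,,
\]
whose Fourier transform is $\pi\sh((\pi/2-y)t)/\sh(\pi t/2)$. We define weights $w_j$ by $\res_{\la_j}m=iw_j/2$.

\begin{lem}\label{lem:pos}
Let $Q$, $Q'$ be principal solutions for non-zero twists $\vt,\vt'$ in the range {\rm(I)}. Then $w_j>0$. If $\vt'=\pm\vt$ or $\ga\ge\pi/2$, the symmetric matrix
\[
 A_{jl}=\sqrt{w_jw_l}\;k_\ga(\la_j-\la_l)
\]
has norm at most $1-c$.
\end{lem}

The proof is in Appendix~\ref{app:pos}. For $\vt'\ne\pm\vt$ it uses the following Lemma, which itself needs only the case $\vt'=\pm\vt$.

\begin{lem}\label{lem:exist}
For every $M$, every $\ep\in(0,\ga/2)$ and every non-zero twist in {\rm(I)} or {\rm(II)} there is exactly one principal solution. It depends analytically on $\ga,\ep,\ph$.
\end{lem}

\begin{proof}
In case (I) we may assume $\vt>0$. Consider the polynomials $Q$ in $z$ of degree at most $M$ with $Q^*=Q$ in case (I) and $Q^*=\tQ$ in case (II). They form a real vector space of dimension $M+1$. For such $Q$ the function $(\ch2\la-\cos\ga)^MW[Q,\tQ]/\sh\ph$ is a real polynomial in $\ch2\la$ of degree at most $M$. Thus \eqref{QW} is a system of $M+1$ real equations.

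Its linearization at a principal solution is injective. In case (II) this follows from Lemma~\ref{lem:rigid}\,(ii). In case (I), by \eqref{ident}, a first order variation of $Q$ and $\vt$ that preserves \eqref{QW} also preserves $\fa(\la_j)=-1$. With the weights for $\rho=1$ this means
\begin{equation}\label{gaudin}
 \dot\la_j+w_j\sum_lk_\ga(\la_j-\la_l)\dot\la_l=w_j\dot\vt\,.
\end{equation}
For $\dot\vt=0$ Lemma~\ref{lem:pos} gives $\dot\la_j=0$, and a rescaling of $Q$ does not preserve \eqref{QW}. By the implicit function theorem principal solutions continue uniquely and analytically to nearby parameters.

Next let the parameters converge within their domain. By \eqref{bound} the roots converge along a subsequence, and we claim that the inequalities \eqref{inter}, \eqref{strip} remain strict. After the denominators are cleared, the right hand side of \eqref{QW} vanishes only at $\pm i(\ga/2-\ep)$ modulo $i\pi$. If $\la_j=-\la_l$ were real, the left hand side would vanish at $\la_j+i\ga/2$. This excludes an equality in \eqref{inter} and a real root in \eqref{strip}. A root with $\Im\la_j=-\ga/2$ would make the left hand side non-positive at the real point $\la_j+i\ga/2$, which is also impossible.

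The principal solutions therefore form a finite covering of a convex set of parameters $(\ga,\ep,\ph)$, and it is enough to count them at $\ga=\pi/2$. There $Q_+=Q_-$ and $a,d=(1\pm i\sin2\ep/\sh2\la)^M$. By \eqref{TQ} the roots must be the zeros of $e^\ph a+e^{-\ph}d$ in $|\Im\la|<\pi/4$. Up to order these are given by
\begin{equation}\label{ff}
 \sh2\la_j=\sin(2\ep)\cot\frac{(2j-1)\pi+2i\ph}{N}\,,\qquad j=1,\dots,M\,,
\end{equation}
and they satisfy \eqref{inter} or \eqref{strip}, respectively. For these roots
\[
 2\ch(\ph)\,Q(\la)\tQ(\la+i\pi/2)=e^\ph a(\la)+e^{-\ph}d(\la)\,.
\]
The shift $\la\to\la+i\pi/2$ exchanges $a$ and $d$. Eliminating $d$ from this equation and its shift gives \eqref{QW}.
\end{proof}

\begin{rem*}
In case (II) the number $\sin^N(\ga)T(0)$ is the Perron--Frobenius eigenvalue of the quantum transfer matrix in the sector of spin zero, whose vertex weights are $\sin\ep$, $\sin(\ga-\ep)$ and $\sin\ga$. Indeed, near $\ga=\pi/2$ the Bethe vector is non-zero by the norm formula \cite{Korepin}. For $\ga=\pi/2$ and $\ph\to\infty$ the roots \eqref{ff} tend to $-i\ep$, and the eigenvalue behaves as $e^\ph\sin^N(\ga-\ep)$, which singles out the largest one. The Perron--Frobenius eigenvalue is simple and hence analytic, so the equality extends to all parameters. We shall not need this fact.
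\end{rem*}

\section{Trotter limit and Fredholm determinant}
Fix $\ga$, $\be\ge0$ and a twist in (I) or (II). Take principal solutions with $N\to\infty$ whose parameters tend to these values, the twist staying in the same range. From \eqref{bound} and $|1+t|\le\exp(\Re t+|t|^2/2)$ we get $|Q|\le\exp C(1+|z|^2)$. A subsequence therefore converges in $\cE$, and we call its limit a \emph{limit point}.

A limit point satisfies $Q(+\infty)Q(-\infty)=1$. By \eqref{TQ} and the maximum principle the functions $T$ converge as well, locally uniformly off $\pm i\ga+i\pi\mathbb Z$. Thus \eqref{TQ} holds in the limit, and so does \eqref{QW} if $\ph\ne0$. By Hurwitz's theorem the zeros of $Q$ form, modulo $i\pi$, a bounded set that can accumulate only at $0$.

In case (I) the zeros are real, and $T>0$ on the real line by Lemma~\ref{lem:bounds}. Hence every sufficiently long and thin rectangle around a real segment is admissible. In case (II) the zeros lie in $-\ga/2<\Im\la\le0$, the lower line being excluded by \eqref{QW} as before. Moreover, $T$ has no zeros in $|\Im\la|<\min(\ga/2,\ga')$. If $\ga\le2\pi/3$, there is consequently an admissible rectangle of height less than $\ga/2$. For an admissible rectangle or disc the property $\log Q\in\cS_0$ is inherited from \eqref{Q}, so that \eqref{logQ}--\eqref{T0} hold.

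\begin{lem}\label{lem:det}
Let $Q$, $Q'$ be limit points along the same sequence of $(N,\ga,\be)$ which have an admissible domain. If $\kappa'=\pm\kappa$, let the approximating twists be related in the same way. Then $D\ne0$
\begin{enumerate}
\item[(a)] in case {\rm(I)}, if $\al$ is real and at least one of the conditions $\nu\ge\frac12$, $\kappa'=\pm\kappa$, $\cos(\pi\nu\al)\ge0$ holds;
\item[(b)] in case {\rm(II)}, if $\kappa'=\kappa$ and $\al=0$.
\end{enumerate}
\end{lem}

We prove this in Appendix~\ref{app:det}.

\begin{thm}\label{thm:trotter}
Let $0<\nu<1$ and $\be\ge0$, and let the twist be in {\rm(I)} or {\rm(II)}.
\begin{enumerate}
\item[(i)] There is exactly one limit point $Q$. It equals $1$ at $\be=0$, and $Q$ and $T$ are analytic in $\be$ on $[0,\infty)$.
\item[(ii)] In case {\rm(II)} they are jointly analytic in $(\be,\ph)$, and $Q$ is the only solution in $\cE$ of $W[Q,Q^*]=2\sh(\ph)F$ that has no zeros in $\Sigma$ and satisfies $Q(i\pi/2)>0$.
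\item[(iii)] In case {\rm(I)}, and in case {\rm(II)} with $\nu\le\frac23$, there is an admissible rectangle, and \eqref{NLIE}, \eqref{T0} hold. In case {\rm(II)} with $\nu>\frac23$ and $\kappa'=\kappa$ there is an admissible domain for all $\be$ outside a discrete subset of $(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Case} (II). A limit point has no zeros in $\Sigma$, and $Q(i\pi/2)=\lim\prod_j\ch\la_j$ is positive. It is unique by Lemma~\ref{lem:rigid}\,(i). Since the parameters were allowed to vary with $N$, it is continuous in $(\ga,\be,\ph)$. At $\be=0$ the solution is $Q=1$.

For analyticity choose small discs $V\Subset V'$ centred at $0$ such that $T\ne0$ on $\overline V$ and $\overline V\pm i\ga$ avoids $\overline{V'}$ modulo $i\pi$. Consider the Banach space of bounded $i\pi$-periodic holomorphic functions on the complement of $\overline{V'}+i\pi\mathbb Z$. For $f$ near $Q$ define $T[f]$ on $\overline V$ by \eqref{T}, and put
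\[
 \Theta(f)=f-\frac{f(+\infty)+f(-\infty)}2
  -\cP_0\Bigl(\frac{e^\ph af_-+e^{-\ph}df_+}{T[f]}\Bigr)+f(+\infty)f(-\infty)-1\,,
\]
where $\cP_0$ is taken along $\partial V$. This map is holomorphic in $(f,\be,\ph)$, its derivative in $f$ is the identity plus a compact operator, and $\Theta(Q)=0$.

If $\Theta(f)=0$, then $f(+\infty)f(-\infty)=1$, the function $f$ extends to an element of $\cE$, and $T[f]f-e^\ph af_--e^{-\ph}df_+$ is holomorphic in $V$. The function $E=W[f,\widetilde f]-2\sh(\ph)F$ is even. By \eqref{ident} and reflection both
\[
 e^\ph f_-E(\la+\tfrac{i\ga}2)+e^{-\ph}f_+E(\la-\tfrac{i\ga}2)\,,\qquad
 e^{-\ph}\widetilde f_-E(\la+\tfrac{i\ga}2)+e^{\ph}\widetilde f_+E(\la-\tfrac{i\ga}2)
\]
are holomorphic in $V$. This linear system has determinant $2\sh(\ph)T[f]\neq0$. Hence $E$ is regular at $\pm i\ga/2$. It is then entire, periodic and zero at infinity, so $E=0$.

The same computation to first order shows that a null vector $f$ of the derivative at $Q$ lies in $\cE$ and satisfies $W[f,\tQ]+W[Q,\widetilde f]=0$. By Lemma~\ref{lem:rigid}\,(ii) it vanishes. The derivative is therefore invertible, and the implicit function theorem gives analyticity.

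\emph{Case} (I). Regard \eqref{NLIE} as an equation for the continuous function $\log\fa$ on $\cC$. A null vector $X$ of its linearization is holomorphic in $U$. The weight $\fa/(1+\fa)$ under the integral may thus be replaced by $-1/(1+\fa)$, which gives $X=K_0\star X$ with $\rho=1$. By Lemma~\ref{lem:det}\,(a) we have $X=0$. Hence each limit point lies on a locally unique branch of solutions of \eqref{NLIE}, holomorphic in $(\be,\ph)$. The same rectangle is admissible for neighbouring limit points. By \eqref{logQ}, the limit points for given parameters are therefore isolated.

At $\be=0$ the right hand side of \eqref{TQ} is regular at $0$, and $T(0)\ne0$. Thus $Q$ is constant, and $Q=1$.

Now consider the paths $\be\mapsto Q_N(\be)$ of principal solutions on an interval $(0,B]$. Suppose that $\be_N$ and $\be_N'$ tend to the same value along a subsequence, while $Q_N(\be_N)$ and $Q_N(\be_N')$ have different limits. Intermediate values of $\be$ would then produce limit points at every small distance from the first limit, which is impossible. The paths are thus asymptotically equicontinuous. Every subsequence has a further subsequence converging uniformly to a continuous path of limit points on $[0,B]$. All such paths start at $1$, so they coincide by local uniqueness, and they are analytic. This completes the proof of (i) and (ii).

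Only the last statement of (iii) remains. By \eqref{QW} no two zeros of $Q$ differ by $i\ga$, and we know that $T(0)\ne0$ and $Q(-i\ga)\ne0$. A small disc around $0$ together with small discs around the finitely many other zeros of $Q$ is therefore admissible, unless $Q(i\ga)=0$ or $T$ vanishes at one of those zeros. Locally in $\be$ this happens on the zero set of the analytic function $Q(i\ga)\prod T(\la_j)$, where the product runs over those zeros. The accumulation points of the exceptional set thus form an open and closed subset of $[0,\infty)$. This subset is empty, because small $\be$ are not exceptional.
\end{proof}

\begin{cor}\label{cor:free}
Let $J>0$, $0<\ga<\pi$, $h\ge0$, and let
\[
 \mathcal H_L=J\sum_{j=1}^L\bigl(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y
   +\cos\ga\,(\sigma_j^z\sigma_{j+1}^z+1)\bigr)-\frac h2\sum_{j=1}^L\sigma_j^z
\]
with periodic boundary conditions. For every temperature $\tau>0$,
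\begin{equation}\label{free}
 \lim_{L\to\infty}\frac1L\log\operatorname{Tr}e^{-\mathcal H_L/\tau}=\log T(0)\,,
 \qquad \be=\frac{2J}\tau\,,\quad\ph=\frac h{2\tau}\,,
\end{equation}
with $T$ from Theorem~\ref{thm:trotter}. If $\cos\ga\ge-\frac12$ or $h=0$, then $T(0)$ is given by \eqref{NLIE} and \eqref{T0}.
\end{cor}

\begin{proof}
We use two published results. By \cite{Araki} the pressure of a quantum spin chain with translation invariant finite-range interaction is real analytic in the couplings. Thus the left hand side of \eqref{free} is analytic in $(\be,\ph)$. By \cite[Theorem~1.1]{GGKS}, for generic $\ga$, $h>0$ and large $\tau$, it is the logarithm of the right hand side of \eqref{T0}. There the contour is a small circle, and $\log\fa$ is the solution of \eqref{NLIE} that tends to zero on it as $\tau\to\infty$. (The spectral parameter of \cite{GGKS} is $-\la$.)

By Lemma~\ref{lem:bounds} our $Q$ tends to $1$ as $\be\to0$, uniformly for bounded $\ph>0$. Both solutions therefore lie on the unique local branch of \eqref{NLIE} through $\be=\ph=0$. This proves \eqref{free} for large $\tau$, and analytic continuation in $\tau$ proves it for all $\tau$. Both sides are continuous in $\ga$, so genericity can be dropped. Letting $\ph\to0$ on the local branch gives \eqref{free} for $h=0$ and small $\be$. We then continue in $\be$ by Theorem~\ref{thm:trotter}\,(i).
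\end{proof}

\section{The master function and its high-temperature series}
Let $U$ be admissible. Following \cite{BG12} we write
\[
 \Phi(\la,\la')=\Phi'(\la,\la')+\Delta^{-1}\psi(\la-\la')\,.
\]
We call $\Phi$ a \emph{master function} if $\Phi'$ belongs to $\cS_\al$ in $\la$ and to $\cS_{-\al}$ in $\la'$, and if, for $\la'\notin\overline U+i\pi\mathbb Z$,
\begin{equation}\label{master}
 \Phi'(\la,\la')+m(\la)\Delta_\la\Phi(\la,\la')\quad\text{extends holomorphically to }\la\in U\,.
\end{equation}
This is the regularity condition of \cite{BG12} multiplied by $\Delta_\la\Phi$. The two forms agree for formal series in $\be$, and \eqref{master} remains meaningful where $\Delta_\la\Phi$ vanishes.

\begin{lem}\label{lem:master}
There is exactly one master function if and only if $D\ne0$. In that case, for $\la,\la'$ outside,
\begin{equation}\label{sol}
 \Phi'=\frac1{2\pi i}(\psi\star\psi+\psi\star R\star\psi)\,.
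\end{equation}
The analogue of \eqref{master} in $\la'$ holds as well, and the meromorphic continuation of $\Phi$ satisfies \eqref{main}.
\end{lem}

The formulae \eqref{main} are those of \cite{BG12}. A short derivation is included in the proof in Appendix~\ref{app:master}. We can now state the main result.

\begin{thm}\label{thm:main}
Let $0<\nu<1$, and let $\fa$ and $\rho$ be given by Theorem~\ref{thm:trotter}.
\begin{enumerate}
\item[(i)] Let $\kappa,\kappa'$ be in the range {\rm(I)}. For every $\be\ge0$ the master function exists, is unique and satisfies \eqref{main} for all $\al\in\mathbb C$ outside a discrete set. This set contains no real $\al$ with $\cos(\pi\nu\al)\ge0$. If $\nu\ge\frac12$ or $\kappa'=\pm\kappa$, it contains no real $\al$ at all.
\item[(ii)] Let $\kappa$ be in the range {\rm(II)} and $\be\ge0$. If $\nu>\frac23$, exclude the discrete set of Theorem~\ref{thm:trotter}\,{\rm(iii)}. Then existence, uniqueness and \eqref{main} hold for all $(\kappa',\al)$ near $(\kappa,0)$. For $\kappa'=\kappa$ they hold for all $\al$ outside a discrete set.
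\item[(iii)] For any two twists in the same range, any $\al$ and $\la,\la'\notin i\pi\mathbb Z$, the high-temperature series of \cite{BG12} converges to $\Phi'$ for small $\be$. Its sum continues analytically along the whole positive $\be$-axis, and equals $\Phi'$ there, in the following cases:
\begin{itemize}
\item in {\rm(I)}, for the real $\al$ specified in {\rm(i)} and $\la,\la'\notin\mathbb R+i\pi\mathbb Z$;
\item in {\rm(II)}, for $\nu\le\frac23$, $\kappa'=\kappa$, $\al=0$ and $\la,\la'$ off the strip $-\ga/2\le\Im\la\le0$ modulo $i\pi$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
Parts (i) and (ii) follow from Theorem~\ref{thm:trotter} and Lemmas~\ref{lem:det} and~\ref{lem:master}, since $D$ is entire in $\al$ and continuous in $\kappa'$.

For (iii) let $U$ be a small disc, which is admissible for small $\be$. At $\be=0$ the function $m$ is constant, the operator $K_\al\star$ has square zero, and $D=1$. By \eqref{sol} the function $\Phi'=\sum_k\be^k\Phi'_k$ is holomorphic near $\be=0$. By \eqref{NLIE} we have $m=\sum_k\be^km_k$ on $\cC$, where $m_k$ is holomorphic in $U$ except for a pole of order at most $k$ at $0$. Order by order, \eqref{master} is equivalent to $\Phi'_0=0$ and
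\begin{equation}\label{rec}
 \Phi'_k(\la,\la')=-2\sum_{l=1}^k\res_{\mu=0}\,\psi(\la-\mu)\,m_l(\mu)
  \bigl(\Delta_\mu\Phi'_{k-l}(\mu,\la')+\delta_{kl}\,\psi(\mu-\la')\bigr)\,.
\end{equation}
By induction $e^{-\al(\la-\la')}\Phi'_k$ is a linear combination of the products $\cth^{(j)}(\la)\cth^{(j')}(\la')$ with $j+j'<k$. This is the form prescribed in \cite{BG12}. Since \eqref{rec} determines the formal solution, the two series coincide.

In the two listed cases there is, for every $\be\ge0$, an admissible rectangle that leaves $\la,\la'$ outside, and $D\ne0$. Hence \eqref{sol} is analytic at every such $\be$.
\end{proof}

The recursion \eqref{rec} also shows that the expansion coefficients are Laurent polynomials in $q^\al$. The poles at $q^{2\al}=1$ in the recursion of \cite{BG12} are only apparent.

We close with the limits of these results. The bound $\pi/2$ in (I) cannot be raised, since $1+\fa$ vanishes identically at $\be=0$, $|\vt|=\pi/2$. We have not proved that the bound $\ga'$ is optimal. For $\nu<\frac12$ and $\kappa'\ne\pm\kappa$ we have not excluded real zeros of $D$ with $\cos(\pi\nu\al)<0$. In case (II) we have not located the zeros of $D$ away from $(\kappa',\al)=(\kappa,0)$, and for $\nu>\frac23$ we do not claim that a connected contour exists. Finally, our constants depend on $\be$, so the conformal scaling limit is not covered.

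\appendix
\section{Proof of Lemma \ref{lem:bounds}}\label{app:bounds}
We evaluate \eqref{QW} on the lines $\Im\la=0$ and $\Im\la=\pi/2$. Concavity of $\log\cos$ gives
\[
 F(i\pi/2)=\Bigl(\frac{\cos(\ga/2-\ep)}{\cos(\ga/2)}\Bigr)^N\le e^{2\be}\,.
\]

\emph{Case} (II). For real $x$ the two equations read
\begin{align}
 e^\ph|Q(x-i\ga/2)|^2-e^{-\ph}|Q(x+i\ga/2)|^2&=2\sh(\ph)F(x)\,,\label{l1}\\
 e^\ph|Q(x+i\ga'/2)|^2-e^{-\ph}|Q(x-i\ga'/2)|^2&=2\sh(\ph)F(x+i\pi/2)\,.\label{l2}
\end{align}
Write $\la_j=x_j-iy_j$. Since $0<y_j<\ga/2$, comparing factors gives $|Q(-i\ga'/2)|\le|Q(i\ga'/2)|$. Hence \eqref{l2} implies
\[
 \prod_j\Bigl(1+\frac{\sh^2x_j+\sin y_j\sin(\ga'+y_j)}{\sin^2(\ga'/2)}\Bigr)
 =|Q(i\ga'/2)|^2\le e^{2\be}\,.
\]
Therefore $\sum_j(x_j^2+y_j)\le C\be$. As $\sum_jx_j=0$, this proves the bound on the roots.

The function $s=e^{-\ph}Q^*/Q$ is holomorphic and bounded in $0\le\Im\la\le\pi-\ga/2$. Its modulus is $e^{-\ph}$ on the lower boundary and, by \eqref{l1}, less than $1$ on the upper one. Thus $|s|\le1$ in this strip. By \eqref{T},
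\[
 2\sh(\ph)T(\la)=e^{2\ph}Q(\la+i\ga')\overline{Q(\bar\la+i\ga')}
 \Bigl(1-e^{-2\ph}s(\la+i\ga')\overline{s(\bar\la+i\ga')}\Bigr)\,.
\]
No factor vanishes for $|\Im\la|<\min(\ga/2,\ga')$.

\emph{Case} (I). We may assume $\vt>0$. Let $\Omega$ be the union of the disjoint intervals $(\widetilde\la_j,\la_j)$. For $0<y<\pi$ a harmonic branch of $\arg(Q/\tQ)(x+iy)$ is
\[
 \chi(x,y)=\int_\Omega\rd t\,k_y(x-t)\,.
\]
It tends to $0$ as $x\to\pm\infty$ and changes sign under $y\to\pi-y$. For $y<\pi/2$ it satisfies $0<\chi<\pi-2y$. Equations \eqref{QW} and \eqref{T} become
\begin{align}
 |Q\tQ|(x+i\ga/2)\,\sin\bigl(\vt-\chi(x,\ga/2)\bigr)&=\sin(\vt)F(x)\,,\label{i1}\\
 |Q\tQ|(x+i\ga'/2)\,\sin\bigl(\vt+\chi(x,\ga'/2)\bigr)&=\sin(\vt)F(x+i\pi/2)\,,\label{i2}\\
 |Q\tQ|(x+i\ga)\,\sin\bigl(2\vt-\chi(x,\ga)\bigr)&=\sin(\vt)T(x)\,.\label{i3}
\end{align}
The angle in \eqref{i2} lies between $\vt$ and $\vt+\ga<\pi$, so its sine is at least $c\sin\vt$. Setting $x=0$ we obtain
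\[
 \prod_j\bigl(1+\sh^2\la_j/\sin^2(\ga'/2)\bigr)\le C\,.
\]
Moreover, $0<2\sum_j\la_j=|\Omega|\le2\la_M$. This proves \eqref{bound}.

By \eqref{i1} and continuity from $x=\infty$ we have $\chi(x,\ga/2)<\vt$. If $\ga\le\pi/2$, the maximum principle in $\ga/2\le y\le\pi/2$ gives
\begin{equation}\label{chi}
 0\le\chi(x,\ga)\le\vt\,\frac{\pi-2\ga}{\pi-\ga}\,,
\end{equation}
so the angle in \eqref{i3} lies in $[\vt,2\vt]$. If $\ga>\pi/2$, that angle equals $2\vt+\chi(x,\ga')$ and lies in $[2\vt,\pi-2(\ga'-\vt)]$. In both cases its sine is at least $c\sin\vt$, which proves the bound on $T$.

\section{Proof of Lemma \ref{lem:rigid}}\label{app:rigid}
Here $T$ is defined by \eqref{T} with $Q^*$ in place of $\tQ$. Put $P(\la)=Q(\la+i\pi/2)$ and $I=[-\ga/2,\ga'/2]$. In the strip $\Im\la\in I$ the function $P$ is bounded and bounded away from zero, since $|Q(\pm\infty)|=1$. Equations \eqref{l1}, \eqref{l2} hold and show that $s=e^{-\ph}P^*/P$ has modulus less than $1$ on both boundary lines. Hence $|s|\le1$ in the strip.

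\emph{Fusion relations.} For a vector $v=(n,y)$, with components denoted $n(v)$ and $y(v)$, let
\begin{align}
 T_v(\la)&=e^{n\ph}P(\la+iy)P^*(\la-iy)-e^{-n\ph}P(\la-iy)P^*(\la+iy)\notag\\
 &=e^{n\ph}P(\la+iy)\overline{P(\bar\la+iy)}
   \Bigl(1-e^{-2(n-1)\ph}s(\la+iy)\overline{s(\bar\la+iy)}\Bigr)\,.\label{Tv}
\end{align}
Then $T_v^*=T_v$, and for real $x$
\begin{equation}\label{fusion}
 |T_v(x+iy(u))|^2=T_{v+u}(x)T_{v-u}(x)+|T_u(x+iy(v))|^2\,.
\end{equation}
To see this, evaluate $e^{n\ph/2}P(x+iy)$ and $e^{-n\ph/2}P^*(x+iy)$ at $(n,y)=v+u$ and call the values $A,B$. Define $A',B'$ likewise at $v-u$. Then \eqref{fusion} is the identity
\[
 |A\bar A'-B\bar B'|^2=(|A|^2-|B|^2)(|A'|^2-|B'|^2)+|AB'-A'B|^2\,.
\]

\emph{The Euclidean algorithm.} Let $u_0=v_{-1}=(1,\ga'/2)$ and $v_0=(1,-\ga/2)$. The functions
\[
 T_{v_{-1}}(\la)=2\sh(\ph)F(\la)\,,\qquad T_{v_0}(\la)=2\sh(\ph)F(\la+i\pi/2)
\]
do not depend on the solution. Given $u_j,v_j$ with $y(u_j)y(v_j)\le0$, put $v_{j+1}=v_j+u_j$ and choose $u_{j+1}\in\{u_j,v_j\}$ with $y(u_{j+1})y(v_{j+1})\le0$. Then $T_{v_1}=2\sh(\ph)T$, and all $y(v_j)$ lie in $I$. For $j\ge1$ we have $n(v_j)\ge2$, and both $u_j$ and $v_j-u_j$ belong to $\{v_{-1},\dots,v_{j-1}\}$.

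For $j\ge1$ let $S_j=\{|\Im\la|\le|y(u_j)|\}$. If $\la\in S_j$, the numbers $y(v_j)\pm\Im\la$ lie between $y(v_j-u_j)$ and $y(v_j+u_j)$, hence in $I$. By \eqref{Tv}, the function $e^{-n(v_j)\ph}|T_{v_j}|$ is bounded above and below on $S_j$ by positive constants independent of $j$, and $T_{v_j}>0$ on the real line.

Suppose that $u_j=v_l$ with $l\ge1$. Then $v_j=u_l+(j-l)v_l$, and both $y(v_j)y(v_l)$ and $y(u_l)y(v_l)$ are non-positive. It follows that $|y(v_j)|\le|y(u_l)|$, that is,
\begin{equation}\label{nest}
 x+iy(v_j)\in S_l\,.
\end{equation}

\emph{Proof of} (i). Let $\widehat Q$ be a second solution, and put $\ell_j=\log|\widehat T_{v_j}/T_{v_j}|$ for $j\ge1$. These functions are harmonic on $S_j$, invariant under conjugation and uniformly bounded. In particular, $\sup_{S_j}|\ell_j|$ equals the supremum on the line $\Im\la=y(u_j)$. Let
\[
 L_0=0\,,\qquad L_j=\max_{1\le l\le j}\,\sup_{S_l}|\ell_l|\,.
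\]
Compare \eqref{fusion} with $(u,v)=(u_j,v_j)$ for the two solutions. Both terms on the right are non-negative. The first changes by a factor between $e^{\mp(L_{j+1}+L_{j-1})}$. The second is unchanged if $u_j\in\{v_{-1},v_0\}$, and otherwise changes by a factor between $e^{\mp2L_{j-1}}$ because of \eqref{nest}. Hence $2\sup_{S_j}|\ell_j|\le L_{j+1}+L_{j-1}$, and so
\[
 2L_j\le L_{j+1}+L_{j-1}\,,\qquad j\ge1\,.
\]
A bounded, convex, non-decreasing sequence is constant. Thus $L_1=0$ and $\widehat T=T$.

Now $f=\widehat Q$ and $Q$ solve the same equation \eqref{TQ}. Therefore
\[
 Y(\la)=\bigl(Q(\la+\tfrac{i\ga}2)f(\la-\tfrac{i\ga}2)-Q(\la-\tfrac{i\ga}2)f(\la+\tfrac{i\ga}2)\bigr)/F(\la)
\]
satisfies $Y_+=e^{2\ph}Y$. On the line $\Re\la=1$ it is continuous and $i\pi$-periodic, hence bounded. Since $\ph>0$, this forces $Y=0$. Consequently $f/Q$ has the periods $i\ga$ and $i\pi$. It is holomorphic and bounded in $\Sigma$, and the translates of $\Sigma$ by multiples of $i\min(\ga,\ga')$ cover the plane. So $f/Q$ is constant.

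\emph{Proof of} (ii). The space of solutions $(f,g)$ is invariant under the antilinear involution $(f,g)\mapsto(g^*,f^*)$. We may therefore assume $g=f^*$. Replace $Q$ by $Q+tf$ with real $t$, and put $\ell_j=\partial_t\log|T_{v_j}|$ at $t=0$. By \eqref{Tv} these harmonic functions are again uniformly bounded. By assumption the derivatives of $T_{v_{-1}}$ and $T_{v_0}$ vanish.

In \eqref{fusion} the logarithmic derivative of the left hand side is a convex combination of those of the two terms on the right. We obtain the same inequality for the $L_j$ as before, and hence $\partial_tT=0$. Differentiating \eqref{ident} shows that $f$ solves \eqref{TQ}. As above $f=bQ$ with a constant $b$, and the equation for $(f,f^*)$ gives $\bar b=-b$.

\section{Proof of Lemma \ref{lem:pos}}\label{app:pos}
Changing the sign of $\vt'$ does not affect $\rho$, and changing the sign of $\vt$ only reflects the roots and relabels the weights. We may therefore assume $\vt<0<\vt'$. Put $\theta=\vt'-\vt$ and $g=Q'/Q$. Suppose for the moment that the roots interlace,
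\begin{equation}\label{inter2}
 \la_1<\la_1'<\la_2<\dots<\la_M<\la_M'\,.
\end{equation}
For $\vt'=-\vt$ this is \eqref{inter}. Then
\begin{equation}\label{pf}
 g(\la)=g(+\infty)+\sum_lv_l\bigl(1-\cth(\la-\la_l)\bigr)\,,\qquad v_l>0\,,
\end{equation}
and $g(+\infty)\ge c$ by \eqref{bound}. Write $g(\la_j-i\ga)=r_je^{-i\chi_j}$, where $r_j>0$ and $\chi_j$ is the integral of $k_\ga(\la_j-t)$ over $\bigcup_l(\la_l,\la_l')$. The bound \eqref{bound} also gives $r_j\le C$.

The two $TQ$-equations combine to $g=m(e^{i\theta}g_-+e^{-i\theta}\fa g_+)$. Taking the residue at $\la_j$, and taking the imaginary part of \eqref{pf}, we find
\begin{equation}\label{test}
 \frac{v_j}{w_j}=\Im\bigl(e^{i\theta}g(\la_j-i\ga)\bigr)=r_j\sin(\theta-\chi_j)\,,\qquad
 \sum_lk_\ga(\la_j-\la_l)v_l=r_j\sin\chi_j\,.
\end{equation}
For $\vt'=-\vt$ the angle $\theta-\chi_j$ is the one in \eqref{i3}, so $w_j>0$. For other $\vt'$ the weights are divided by $\rho(\la_j)>0$.

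To bound the norm of $A$ it suffices to find a positive vector $p$ with
\begin{equation}\label{super}
 w_j\sum_l|k_\ga(\la_j-\la_l)|\,p_l\le(1-c)\,p_j\,.
\end{equation}
For $\ga=\pi/2$ there is nothing to prove, since $A=0$.

(i) Let $\ga\le\pi/2$ and $\vt'=-\vt$. By \eqref{chi},
\[
 \sin(\theta-\chi_j)-\sin\chi_j=2\cos(\vt')\sin(\vt'-\chi_j)\ge c\,\theta\ge c\sin(\theta-\chi_j)\,.
\]
By \eqref{test} we can take $p=v$.

(ii) Let $\ga>\pi/2$ and assume \eqref{inter2}. Put $\sigma=\theta/2\ga'\in(0,1)$. Concavity of the sine on $[0,2\ga']$ and the inequality between the arithmetic and geometric means give
\begin{align*}
 \Im\bigl(e^{i\theta}(1-\cth(x-i\ga))\bigr)
 &=\frac{e^{-2x}\sin\theta+\sin(2\ga'-\theta)}{\ch2x-\cos2\ga'}\\
 &\ge(\sigma e^{-2x}+1-\sigma)\,|k_\ga(x)|\ge e^{-2\sigma x}|k_\ga(x)|\,.
\end{align*}
By \eqref{pf} and \eqref{test},
\[
 \frac{v_j}{w_j}\ge g(+\infty)\sin\theta+\sum_le^{-2\sigma(\la_j-\la_l)}|k_\ga(\la_j-\la_l)|\,v_l\,.
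\]
The first term on the right is at least $c\theta$. If $|\chi_j|\le C\theta$, the left hand side is at most $C\theta$ by \eqref{test}, and \eqref{super} holds with $p_j=e^{2\sigma\la_j}v_j$. For $\vt'=-\vt$ the bound on $\chi_j$ follows from $|k_\ga|\le Ck_{\ga/2}$ and $\chi(x,\ga/2)<\vt'$. This settles the case $\vt'=\pm\vt$, so Lemma~\ref{lem:exist} is now available.

(iii) It remains to verify \eqref{inter2} and $|\chi_j|\le C\theta$ for general twists and $\ga>\pi/2$. Since $k_\ga<0$, solving \eqref{gaudin} by its Neumann series shows that every root $\la_j(\vt)$ increases with the twist on either side of zero. Let $\vt_0\le\vt_1$ be the numbers $|\vt|$, $\vt'$ in increasing order. Then
\[
 \la_j(-\vt_1)\le\la_j\le\la_j(-\vt_0)<\la_j(\vt_0)\le\la_j'\le\la_j(\vt_1)<\la_{j+1}(-\vt_1)\,.
\]
This gives \eqref{inter2}. It also shows that $\bigcup_l(\la_l,\la_l')$ lies in the set $\Omega$ of the twist $\vt_1$, whence $|\chi_j|\le C\vt_1\le C\theta$.

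\section{Proof of Lemma \ref{lem:det}}\label{app:det}
(a) The functions $m$ of the approximating sequence converge uniformly on $\cC$. Hence their determinants $D_N$ tend to $D$. Evaluating the integral by residues and removing the factors $e^{\al\la_j}$ by conjugation we get
\[
 D_N=\det\Bigl(\delta_{jl}+\sqrt{w_jw_l}\,\Im\bigl(e^{-i\ga\al}\cth(\la_j-\la_l-i\ga)\bigr)\Bigr)\,.
\]
This real matrix has symmetric part $1+\cos(\ga\al)A$. By the Fourier transform of $k_\ga$ we have $A\ge0$ for $\ga\le\pi/2$ and $A\le0$ for $\ga\ge\pi/2$. Together with Lemma~\ref{lem:pos} this shows that $1+\cos(\ga\al)A\ge c$ under each of the three conditions.

Adding a real antisymmetric matrix to a positive definite one does not decrease its determinant. Therefore
\[
 D_N\ge\det\bigl(1+\cos(\ga\al)A\bigr)\ge\exp\bigl(-|\operatorname{Tr}A|/c\bigr)\,.
\]
Since $\operatorname{Tr}A=k_\ga(0)\sum_jw_j=-\frac{k_\ga(0)}\pi\oint\rd\mu\,m(\mu)$ is bounded, we conclude that $D>0$.

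(b) Let $X=K_0\star X$, and put $g=-\cP_0(mX)$. Then $X=\Delta g$ and $g+m\Delta g\equiv0$, where $\equiv$ means equality up to a function holomorphic in $U$. By \eqref{m}, $gQ$ extends to an element of $\cE$. We construct a partner for it in the linearized Wronskian equation.

Let $S=\tQ/Q$. Equations \eqref{QW} and \eqref{T} give
\[
 m=\frac{e^{2\ph}S_+-S}B\,,\qquad B=e^{2\ph}S_+-e^{-2\ph}S_-=\frac{2\sh(\ph)T}{Q_+Q_-}\,.
\]
The functions $S_\pm$ are holomorphic in $U$, so $Bg-S\Delta g\equiv0$. With a constant $b$ put
\[
 k=\cP_0(e^{2\ph}gS_+-g_+S)+b\,,\qquad E=k-e^{2\ph}k_+-e^{2\ph}gS_++g_+S\,.
\]
Then $kQ\in\cE$. Modulo $i\pi$ the function $E$ can be singular only in $U$ and $U-i\ga$. But
\[
 E\equiv0\,,\qquad E_-\equiv-e^{2\ph}(Bg-S\Delta g)\equiv0\,.
\]
Thus $E$ is entire and bounded, hence constant. As $e^{2\ph}\ne1$, we can choose $b$ such that $E=0$. This is the equation $W[gQ,\tQ]+W[Q,kQ]=0$. By Lemma~\ref{lem:rigid}\,(ii) the function $g$ is constant, and $X=0$.

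\section{Proof of Lemma \ref{lem:master}}\label{app:master}
Put $X=\Delta_\la\Phi$. Condition \eqref{master} says that $\Phi'=-\cP_\al(mX)=\psi\star X/2\pi i$. Applying $\Delta_\la$ gives $X=\psi+K_\al\star X$. Conversely, a solution $X$ of this equation defines a solution of \eqref{master}. If $D\ne0$, the only solution is $X=\psi+R\star\psi$. This gives \eqref{sol}, which lies in $\cS_{-\al}$ as a function of $\la'$.

If $D=0$, take $X=K_\al\star X\ne0$. Then $g=\cP_\al(mX)$ is non-zero, because $\Delta g=-X$. Adding $g(\la)h(\la')$ with any $h\in\cS_{-\al}$ turns one master function into another, so there cannot be exactly one.

Now let $D\neq0$. For $\la,\la'$ off the contour, on either side of it, define
\[
 B=\frac1{2\pi i}(\psi\star\psi+\psi\star R\star\psi)+\Delta^{-1}\psi\,.
\]
If both arguments are outside, $B=\Phi$. The resolvent equation gives
\[
 \Delta_\la B=\psi+R\star\psi\quad(\la\in\overline U)\,,\qquad
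 \Delta_{\la'}B=-\psi-\psi\star R\quad(\la'\in\overline U)\,.
\]
For $\la,\la'\in U$ the definitions \eqref{defG} therefore become
\begin{equation}\label{B}
\begin{aligned}
 R&=-\tfrac1{2\pi i}\Delta_\la\Delta_{\la'}B\,,&\qquad \tfrac14\omega&=\delta_\la\delta_{\la'}B\,,\\
 G&=\Delta_\la\delta_{\la'}B\,,& \overline G&=-\tfrac1{2\pi i}\delta_\la\Delta_{\la'}B\,.
\end{aligned}
\end{equation}

As a function of $\la$, the difference $B-\Delta^{-1}\psi$ is the Cauchy integral $-\cP_\al(m\Delta_\la B)$. As a function of $\la'$ it is $-\cP_{-\al}(m\Delta_{\la'}B)$, which proves the regularity condition in $\la'$. In either variable the inner values and the meromorphic continuation of the outer values are thus related by $B^{\rm in}=B^{\rm out}+m\Delta B$. Arguments shifted from $U$ by $\pm i\ga$ lie outside. By \eqref{H},
\[
 \delta B=B^{\rm out}_+-\rho B^{\rm out}-\rho m\Delta B^{\rm out}=HB^{\rm out}\,.
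\]
Applying this in one variable after the other turns \eqref{B} into \eqref{main}.

\end{document}
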